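# Rabinowitz Floer homology of non-compact hypersurfaces: global invariance and the cone at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasquotto, Vandervorst and Wiśniewska defined Rabinowitz Floer homology for strongly tentacular Hamiltonians on $\mathbb R^{2n}$ and proved its invariance under compactly supported deformations. We define it for a larger class, with no hypothesis confining the closed orbits. We prove that it is invariant under non-compactly supported deformations and that it depends only on the cooriented hypersurface. Under a displaceability condition it depends only on the asymptotic cone of the Hamiltonian, even when the topology of the hypersurface changes. This gives a general formula for the homology and new cases of the non-compact Weinstein conjecture.

## 1. Introduction

We work on $(\mathbb R^{2n},\omega)$ with the standard complex structure $\mathbb J$. Thus $X_H=\mathbb J\nabla H$ and $dH=\omega(\cdot,X_H)$. We write $\Sigma=H^{-1}(0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\mathscr L$ be the convex set of Liouville vector fields on $\mathbb R^{2n}$ with bounded derivative. All homology has $\mathbb Z_2$ coefficients.

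### 1.1. Previous results

A smooth Hamiltonian $H$ is *admissible* if it satisfies (h1)–(h3) below. It is *strongly tentacular* if it also satisfies (h4).

- **(h1)** $dH(X^\dagger)\ge c|x|^2-c'$ on $\mathbb R^{2n}$, for some $X^\dagger\in\mathscr L$ and $c,c'>0$.
- **(h2)** $|x|\,\|D^3H\|$ and $\|D^2H\|$ are bounded.
- **(h3)** $dH(X^\ddagger)>0$ on $\Sigma$, for some $X^\ddagger\in\mathscr L$.
- **(h4)** There is a coercive function $F$ near $\Sigma$ such that $\{H,F\}\ne0$ or $\{H,\{H,F\}\}>0$ at every point of $\Sigma$ outside a compact set.

The Hessian bound is used in [PW, PVW], where it is stated as a consequence of the bound on $D^3H$. The function $|x|^2\log\langle x\rangle$ shows that it is a separate assumption, so we include it in (h2).

Using the estimates of [PW], Pasquotto, Vandervorst and Wiśniewska [PVW, Theorem 1.4] proved that $RFH_*(H)$ is defined for strongly tentacular $H$. They also proved that it is constant along compactly supported deformations within this class, and they asked for a more global continuation principle.

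Fauck, Merry and Wiśniewska [FMW] considered tentacular Hamiltonians
$$Q_0(z)+Q_1(y)-1,\qquad (z,y)\in\mathbb R^{2k}\times\mathbb R^{2n-2k},\quad 1\le k\le n-1 .$$
Here $Q_0$ is a positive definite quadratic form, and $Q_1$ is a hyperbolic one, meaning that $X_{Q_1}$ has no eigenvalue on the imaginary axis. They showed that $RFH_*$ has two generators, in degrees $1-n$ and $-k$. They deduced that a hypersurface carries a closed characteristic if it is joined to this hyperboloid by a compactly supported deformation through strongly tentacular hypersurfaces. They caution in [FMW, §2] that $RFH_*(H)$ need not be determined by $\Sigma$.

By other methods, [BPV, SZ] find closed characteristics on non-compact mechanical hypersurfaces. The papers [GZ, KWZ] determine the topology of contact manifolds without closed orbits that agree with certain models outside a compact set.

### 1.2. New results

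**Definition.** A smooth Hamiltonian $H$ is *tame* if $D^2H$ is bounded and there are $X\in\mathscr L$ and $c,C>0$ with
$$dH(X)+C|H|\ge c\langle x\rangle^2\quad\text{on }\mathbb R^{2n}.\tag{T}$$
We give the set of tame Hamiltonians the topology of the norm $\|h\|_*=|h(0)|+\sup|\nabla h|/\langle x\rangle$.

Every admissible Hamiltonian is tame (Lemma 2.1). Tameness drops (h4) and the bound on $D^3H$, and it requires transversality of $X$ only near $\Sigma$. The closed characteristics may form an unbounded set (Example 2.2).

**Theorem A.** *The graded vector space $RFH_*(H)$ is well defined, up to isomorphism, for every tame $H$.*

1. *For strongly tentacular $H$ it is the homology of [PVW]. If $\Sigma$ has no closed characteristic, it is $H_{*+n-1}(\Sigma)$.*
2. *It is locally constant in $H$. Hence it is constant along every continuous path of tame Hamiltonians, compactly supported or not.*
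3. *It depends only on the domain $\{H\le0\}$.*

The next theorem compares hypersurfaces that need not be isotopic. Let $K$ be a $C^1$ function, positively homogeneous of degree two, with Lipschitz gradient.

- A smooth $H$ is *asymptotic to $K$* if $D^2H$ is bounded and $\nabla H-\nabla K=o(|x|)$ at infinity.
- An *escape function* for $K$ on a closed cone $Z$ is a $C^1$ function $G$, positively homogeneous of degree two, with $dG(X_K)>0$ on $Z\setminus\{0\}$.
- Let $W^\pm=\{x:\phi^t_K(x)\to0\text{ as }t\to\pm\infty\}$. We call $K$ *displaceable* if some compactly supported Hamiltonian diffeomorphism $\psi$ satisfies $\psi(W^+)\cap W^-=\psi(W^-)\cap W^+=\emptyset$.

**Theorem B.** *Let $K$ be displaceable and have an escape function on $\{K=0\}$. Then all Hamiltonians $H$ that are asymptotic to $K$ and satisfy (h3) are tame, and their Rabinowitz Floer homologies are isomorphic. If $K$ has an escape function on $\{K\le0\}$, then*
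$$RFH_*(H)\cong H_{*+n-1}(\Omega),\qquad \Omega=\{K<0\}\cap S^{2n-1}.$$
*In that case $\Sigma$ carries a closed characteristic unless $H_*(\Sigma)\cong H_*(\Omega)$.*

**Corollary C.** *Let $H$ satisfy (h3).*

1. *Suppose that $H$ is asymptotic to $Q=Q_0(z)+Q_1(y)$, with $Q_0$ positive definite, $Q_1$ hyperbolic and $1\le k\le n-1$. Then $RFH_*(H)\cong H_{*+n-1}(S^{n-k-1})$. So $\Sigma$ carries a closed characteristic unless it has the homology of $S^{n-k-1}$.*
2. *Suppose that $n\ge2$, $m\ge1$, and $H$ is asymptotic to $|z|^2+|y|^2\cos(m\arg y)$ on $\mathbb C^{n-1}\times\mathbb C$. Then $RFH_*(H)=\mathbb Z_2^m$, concentrated in degree $1-n$. So $\Sigma$ carries a closed characteristic unless it consists of exactly $m$ acyclic components.*

Part 1 contains Theorem 1.1 and Corollary 1.2 of [FMW], with an independent proof. It requires neither compact support nor a deformation to the hyperboloid. The exception cannot be removed, since $Q+1$ satisfies the hypotheses and has no closed characteristic.

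### 1.3. Method

For a non-compactly supported homotopy, the error in the energy identity is of size $|\eta|\,\|v\|^2$, and the usual estimates do not absorb it. We therefore let the homotopy advance at a speed that depends on the current state $(v,\eta)$.

Several ingredients come from earlier work.

- The Liouville identity controlling $\eta$ is from [CF].
- The perturbation by a displacing Hamiltonian is from [CF, AF].
- The idea of bounding the drift along $\Sigma$ by the energy is from [PW].
- Continuation over a cube follows [Hu].
- Our growth condition on critical values is related to those in [Ka].
- Theorem B is analogous to the invariance under subcritical handle attachment in [CFO].

We quote the standard local theory of Floer trajectories with cascades, in the form stated in §5. We prove all the a priori bounds.

## 2. Tame Hamiltonians

Constants $c,C>0$ may change from line to line. If $D^2H$ is bounded, then $|\nabla H|\le C\langle x\rangle$ and $|H|\le C\langle x\rangle^2$. Condition (T) implies $|\nabla H|\ge c\langle x\rangle$ on $\Sigma$. It also implies, for some $R_0\ge1$,
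$$|\nabla H|^2+H^2/|x|^2\ge c|x|^2\quad\text{for }|x|\ge R_0 .\tag{N}$$

**Lemma 2.1.** *Let $H$ have bounded Hessian and satisfy (N).*

1. *If $X\in\mathscr L$ and $dH(X)\ge c\langle x\rangle^2$ on $\Sigma$, then (T) holds with this $X$.*
2. *If (h3) holds, and some $X^\dagger\in\mathscr L$ has $dH(X^\dagger)\ge c|x|^2$ on $\Sigma$ outside a compact set, then $H$ is tame.*

*In particular, admissible Hamiltonians are tame.*

*Proof.* (1) Since $0$ is a regular value, (N) gives $|\nabla H|+|H|/\langle x\rangle\ge2c_1\langle x\rangle$ everywhere, for some $c_1>0$.

Suppose $|H(x)|\le\delta\langle x\rangle^2$ with $\delta$ small. Then $|\nabla H(x)|\ge c_1\langle x\rangle$. Taylor's formula along the line through $x$ in the direction $\nabla H(x)$ shows that $H$ has a zero within distance $2\delta\langle x\rangle/c_1$ of $x$. The gradient of the function $dH(X)$ is $O(\langle x\rangle)$. Hence $dH(X)(x)\ge\frac c2\langle x\rangle^2$ if $\delta$ is small enough.

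Where $|H|\ge\delta\langle x\rangle^2$, inequality (T) holds for large $C$, because $dH(X)=O(\langle x\rangle^2)$.

(2) For small $\varepsilon>0$, part 1 applies to $(1-\varepsilon)X^\ddagger+\varepsilon X^\dagger$, as in [PVW, Lemma 8.1].

Finally, (h1) implies both (N) and the condition on $X^\dagger$ in part 2. ∎

**Example 2.2.** For $n\ge2$ there are admissible Hamiltonians that violate (h4). On $\mathbb C^{n-1}\times\mathbb R^2$ let
$$Q=|z|^2+y_1^2-y_2^2,\qquad X=\tfrac12z+2y_1\partial_{y_1}-y_2\partial_{y_2}.$$
Then $X\in\mathscr L$ and $dQ(X)\ge|x|^2$. So $\alpha=\iota_X\omega$ is a contact form on $\{Q=0\}\setminus\{0\}$.

Take a small open set $U$ of this cone and a flow box $B$ of $X$ around $U$, with $B\subset\{1<|x|<2\}$. Choose a transverse knot $\Gamma\subset U$, parametrized so that $\alpha(\dot\Gamma)=1$. Choose a $C^0$-small $g\in C_c^\infty(U)$ with $g=0$ and $dg=\iota_{\dot\Gamma}d\alpha$ along $\Gamma$. Then $\Gamma$ is a Reeb orbit of $e^g\alpha$, so the graph of $g$ in $B$ carries a closed characteristic.

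Replace $Q$ on $B$ by $Q\circ\varphi$. Here $\varphi$ is a diffeomorphism compactly supported in $B$ that preserves each oriented flow line and maps the graph to $U$. Make the rescaled change on each $2^jB$, $j\ge1$. Finally subtract a small bump function that is supported in the unit ball and is a positive constant near $0$.

By self-similarity, the result satisfies (h1)–(h3) with the field $X$. It has a closed characteristic in every shell $2^j<|x|<2^{j+1}$. For any $F$, the alternative in (h4) fails at a maximum of $F$ on each of these orbits.

## 3. Estimates for loops

Let $S^1=\mathbb R/\mathbb Z$. A *datum* is a triple $(H,\chi,F)$ such that:

- $H$ is smooth with bounded Hessian;
- $\chi:S^1\to[0,\infty)$ is smooth with $\int\chi=1$;
- $F\in C_c^\infty(S^1\times\mathbb R^{2n})$;
- either $F=0$, or $\operatorname{supp}\chi\subset(0,\frac12)$ and $F_t=0$ for $t\in[0,\frac12]$.

For a pair $u=(v,\eta)$ of a loop and a real number, and a primitive $\lambda$ of $\omega$, put
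$$\mathcal A(u)=\int v^*\lambda-\eta\int\chi H(v)\,dt-\int F_t(v)\,dt .$$
The datum $(H,1,0)$ gives the usual Rabinowitz functional. Write $\|\cdot\|$ for the $L^2$ norm and $\bar v$ for the mean of $v$. Set
$$\xi=\dot v-\eta\chi X_H(v)-X_F(v),\qquad m=\int\chi H(v)\,dt,$$
$$\gamma^2=\|\xi\|^2+m^2,\qquad r^2=1+\|v\|^2,\qquad\|u\|^2=\|v\|^2+\eta^2 .$$
Then $d\mathcal A(\hat v,\hat\eta)=\int\omega(\hat v,\xi)\,dt-\hat\eta m$. So $\gamma$ is the norm of $d\mathcal A$.

A *path* $(H_p,\chi_p,F_p)_{p\in[0,1]}$ will mean a finite concatenation of straight segments of data, reparametrized to be smooth. Along a path, $\|D^2H_p\|\le L$ for some $L>0$. Also $\|H_p\|_*$ and $\|\partial_pH_p\|_*$ are bounded, and the $F_p$ are supported in a fixed compact set.

**Definition.** A path is *good* if the following hold.

- **(G1)** Condition (N) holds uniformly in $p$.
- **(G2)** For all $a,\eta_0>0$ there are $\varepsilon\in(0,1]$ and $R$ such that, for every $p$, the conditions $|\mathcal A_p(u)|\le a$, $\gamma\le\varepsilon$ and $|\eta|\ge\eta_0$ imply $\|u\|\le R$.
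- **(G3)** $|\partial_p\mathcal A_p|\le C\langle\mathcal A_p\rangle$ at all critical points of all $\mathcal A_p$.

**Lemma 3.1.** *For any datum, $|H(v(t))|\le Cr\gamma$ on $\operatorname{supp}\chi$. If $H$ satisfies (T), then*
$$|\eta|\Big(c\int\chi\langle v\rangle^2dt-Cr\gamma\Big)\le|\mathcal A|+Cr\gamma+C.\tag{3.1}$$

*Proof.* Let $I=S^1$ if $F=0$, and $I=[0,\frac12]$ otherwise. On $I$ we have $\frac d{dt}H(v)=dH(\xi)$, and $m$ is a weighted mean of $H(v)$ over $I$. Hence on $I$
$$|H(v(t))|\le|m|+\int|\nabla H(v)||\xi|\le Cr\gamma .$$

Computing $\mathcal A$ with $\lambda=\iota_X\omega$ gives
$$\eta\int\chi\,dH(X)=\mathcal A+\eta m+\int\big(F-dF(X)\big)-\int\omega(X,\xi).$$
Now use (T), the first assertion, and $|X|\le C\langle x\rangle$. ∎

**Lemma 3.2.** *A segment $(H_p,1,0)$ is good if (T) holds along it with one $X$ and uniform constants.*

*Proof.* (G1) follows from (T). For small $\gamma$, inequality (3.1) reads
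$$|\eta|r^2\le C(|\mathcal A_p|+r\gamma+1).$$
If $|\mathcal A_p|\le a$, this gives $|\eta|r\le C(a+1)$, which implies (G2). At a critical point it gives $|\partial_p\mathcal A_p|\le C|\eta|r^2\le C\langle\mathcal A_p\rangle$. ∎

The next lemma is a quantitative form of Yorke's lower bound for periods [Yo].

**Lemma 3.3.** *Along any path, let $|\eta|\le1/(4L)$ and put $e=\|\xi+X_F(v)\|_{L^1}$. Then*
$$\|v-\bar v\|_\infty\le4e,\qquad|\eta|\,|\nabla H(\bar v)|\le2e.\tag{3.2}$$
*If (G1) holds, there is $R_1\ge R_0$ with the following property. Whenever in addition $\gamma\le1$ and $|\bar v|\ge R_1$, the loop avoids the support of $F$, and*
$$\|v-\bar v\|_\infty\le4\gamma,\qquad|H(\bar v)|\le C\gamma|\bar v|,\qquad|\eta|\le C\gamma/|\bar v|.\tag{3.3}$$

*Proof.* Let $d=\|v-\bar v\|_\infty$. We have $\dot v=\eta\chi X_H(\bar v)+\zeta$ with $\|\zeta\|_{L^1}\le d/4+e$. Integrating over $S^1$ gives $|\eta||\nabla H(\bar v)|\le d/4+e$. Therefore $d\le\|\dot v\|_{L^1}\le d/2+2e$. This proves (3.2).

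If $\gamma\le1$, then $e$ and $d$ are bounded. For large $|\bar v|$ the loop therefore avoids the support of $F$, and so $e\le\gamma$. Next,
$$|H(\bar v)|\le|m|+C|\bar v|d\le C\gamma|\bar v| .$$
For large $|\bar v|$, condition (N) now forces $|\nabla H(\bar v)|\ge c|\bar v|$. The bound on $\eta$ follows from (3.2). ∎

**Lemma 3.4.** *For a good path there are a constant $C_1$ and a non-decreasing function $w$ such that, for all $u$ and $p$,*
$$|\partial_p\mathcal A_p(u)|\le C_1\langle\mathcal A_p(u)\rangle+w(\|u\|)\,\gamma^2 .$$

*Proof.* Take $C_1$ larger than the constant in (G3), and fix $R$. The left side is bounded on $\{\|u\|\le R\}$. If no constant $w(R)$ works, there are $(u_j,p_j)$ with
$$\|u_j\|\le R,\qquad\gamma_j\to0,\qquad|\partial_p\mathcal A_{p_j}(u_j)|>C_1\langle\mathcal A_{p_j}(u_j)\rangle .$$
By the definition of $\xi$, the $\dot v_j$ are bounded in $L^2$. Along a subsequence, $p_j$ and $\eta_j$ converge and $v_j$ converges uniformly. Since $\xi_j\to0$, the $v_j$ then converge in $W^{1,2}$. The limit is a critical point that violates (G3). ∎

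## 4. Continuation at a state-dependent speed

### Almost complex structures

Let $C_0$ be a constant in the Calderón–Zygmund inequality
$$\|h\|_{W^{1,4}}\le C_0\|\partial_sh+\mathbb J\partial_th\|_{L^4},\qquad h\in C_c^\infty((-2,2)\times S^1,\mathbb R^{2n}).$$
Fix a coordinate ball around $\mathbb J$ in the space of compatible complex structures, on which $\|J-\mathbb J\|\le\min(\frac14,\frac1{2C_0})$. We use smooth families $J=J_t(x,\eta)$ with values in this ball and with $J=\mathbb J$ for $|\eta|\le\eta_0$. Here $\eta_0\in(0,1/(4L))$ may depend on $J$.

The gradient is $\nabla_J\mathcal A=(-J\xi,-m)$. It satisfies
$$d\mathcal A(\nabla_J\mathcal A)\ge\tfrac34\gamma^2,\qquad\|\nabla_J\mathcal A\|\le2\gamma .$$

### The equation

Fix a good path. Choose $\kappa(u)\in(0,1]$, a smooth function of $\|u\|^2$, such that $\kappa(u)\,w(\|u\|)\le\frac14$.

Let $D$ be a point, the interval $[0,1]$, or the square $[0,1]^2$. Choose the following, depending smoothly on $\tau\in D$:

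- a number $p(\tau)\in[0,1]$, with $|\partial p/\partial\tau_i|\le2$;
- an almost complex structure $J_\tau$ as above, with a common $\eta_0$;
- a perturbation $\nu_\tau\in C^\infty(S^1,\mathbb R^{2n})\times\mathbb R$.

Near each vertex we require that $p\equiv0$ or $p\equiv1$, that $J_\tau$ is constant, and that $\nu_\tau=0$. Consider the autonomous system
$$\partial_su=\nabla_{J_\tau}\mathcal A_{p(\tau)}(u)+\kappa(u)\nu_\tau,\qquad\partial_s\tau_i=\kappa(u)\,\tau_i(1-\tau_i).\tag{4.1}$$
Its rest points are the critical points of the functionals at the vertices. Near a vertex, the first equation is the ordinary gradient equation. A *trajectory* is a solution that converges to rest points $(u^\pm,\tau^\pm)$ as $s\to\pm\infty$.

Put $\sigma=\sum\tau_i$, and let a prime denote $d/ds$. Since $\nu$ vanishes near the vertices,
$$0\le\sigma'\le\kappa/2,\qquad\int\sigma'ds\le2,\qquad|p'|\le2\sigma',\qquad\|\kappa\nu_\tau\|_\infty\le C\sigma'.\tag{4.2}$$
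In particular, $\|\partial_su\|\le2\gamma+C\sigma'$.

**Proposition 4.1.** *There is a constant $C_2$ such that $\operatorname{arsinh}\mathcal A+C_2\sigma$ is non-decreasing along every trajectory.*

*Fix $a$, and consider the trajectories with $|\mathcal A(u^\pm)|\le a$ and $\min(\|u^-\|,\|u^+\|)\le a$. They have uniformly bounded energy $\int\|\partial_su\|^2ds$. The functions $v,\eta,\tau$ and all their derivatives are uniformly bounded.*

*Proof.* **Step 1: action and energy.** Write $\mathcal A(s)=\mathcal A_{p(\tau(s))}(u(s))$. By Lemma 3.4 and (4.2),
$$\mathcal A'\ge\tfrac34\gamma^2-C\gamma\sigma'-2C_1\sigma'\langle\mathcal A\rangle-\kappa w\gamma^2\ge\tfrac14\gamma^2-C_2\sigma'\langle\mathcal A\rangle .$$
Here we used $C\gamma\sigma'\le\frac14\gamma^2+C^2\sigma'$. Dividing by $\langle\mathcal A\rangle$ proves the first assertion.

It follows that $|\mathcal A(s)|\le a'$ for all $s$, with $a'$ depending only on $a$. Integrating the inequality then bounds $E=\int\gamma^2ds$, and hence the energy.

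**Step 2: bounds on $\eta$ and $v-\bar v$.** Take $\varepsilon$ and $R$ from (G2) for $a'$ and $\eta_0$. At a time when $\gamma\le\varepsilon$, either $\|u\|\le R$ or $|\eta|\le\eta_0$. By (3.2), both $|\eta|$ and $\|v-\bar v\|$ are bounded at all such times. Such times exist because $E<\infty$. Moreover,
$$\int_{\{\gamma>\varepsilon\}}\|\partial_su\|\,ds\le2E/\varepsilon+2C .$$
Hence $|\eta|$ and $\|v-\bar v\|$ are uniformly bounded for all $s$.

**Step 3: a bound on $\bar v$.** We correct $\log|x|$ so that its normal derivative vanishes along $\Sigma$. For $|x|\ge R_0$ and $H=H_p$, define
$$q=\frac{\nabla H\cdot\nabla\log|x|}{|\nabla H|^2+H^2/|x|^2},\qquad\theta_p=\log|x|-Hq .$$
The inequality of arithmetic and geometric means gives $|Hq|\le\frac12$. By (G1) and the bounds along the path, $q$ and $\partial_pq$ are $O(|x|^{-2})$, and $\nabla q=O(|x|^{-3})$. Therefore $|\nabla\theta_p|\le C$ and $|\partial_p\theta_p|\le C$. Also
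$$\nabla\theta_p\cdot\nabla H=q\,\frac{H^2}{|x|^2}-H\,\nabla q\cdot\nabla H=O\Big(\frac{|H|}{|x|^2}\Big).\tag{4.3}$$

Let $R_2>\max(R,R_1)$. We claim that whenever $|\bar v|\ge R_2$,
$$\Big|\frac d{ds}\theta_{p(\tau)}(\bar v)\Big|\le C(\gamma^2+\sigma').\tag{4.4}$$

If $\gamma>\varepsilon$, this follows from $\|\partial_su\|\le2\gamma^2/\varepsilon+C\sigma'$.

If $\gamma\le\varepsilon$, then $|\eta|\le\eta_0$ by (G2). So $J=\mathbb J$, the loop avoids the support of $F$, and (3.3) holds. Averaging (4.1) over $t$ gives
$$\bar v'=-\eta\int\chi\nabla H(v)\,dt+O(\sigma')=-\eta\nabla H(\bar v)+O(\gamma^2+\sigma').$$
By (4.3) and (3.3), the term $\eta\,\nabla\theta_p\cdot\nabla H$ at $\bar v$ is $O(\gamma^2)$. This proves (4.4).

Thus $\log|\bar v|$ changes by at most $1+C(E+2)$ on any interval on which $|\bar v|\ge R_2$. One end of the trajectory has $|\bar v|\le a$, so $\bar v$ is uniformly bounded. Together with Step 2, this bounds $\sup_s\|u(s)\|$.

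**Step 4: pointwise bounds.** We argue as in [AS]. We have $\|\partial_tv\|\le\gamma+C$ and $\|\partial_sv\|\le2\gamma+C$. So $v$ is uniformly bounded in $W^{1,2}$, and hence in $L^4$, on every cylinder of length four. The equation gives $|\partial_sv+J\partial_tv|\le C\langle v\rangle$.

Let $\beta(s)$ be a translate of a fixed cutoff function supported in $(-2,2)$. Then
$$\|\beta v\|_{W^{1,4}}\le C_0\|(\partial_s+J\partial_t)(\beta v)\|_{L^4}+\tfrac12\|\beta v\|_{W^{1,4}} .$$
This gives uniform local $W^{1,4}$ bounds, and therefore an $L^\infty$ bound. Elliptic bootstrapping, together with the equations for $\eta$ and $\tau$, bounds all derivatives. ∎

## 5. The homology and its invariance

### Regular Hamiltonians

Call a tame $H$ *regular* if all closed orbits on $\Sigma$, including iterates, are transversally non-degenerate. Its Rabinowitz functional is then Morse–Bott. The critical set consists of $\Sigma\times\{0\}$ and of circles.

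By (3.2), a critical point with $\eta\ne0$ has $|\eta|>1/(4L)$. By Lemma 3.2 for a constant path and the Arzelà–Ascoli theorem, such critical points form a compact set in each closed bounded action interval. So for regular $H$, each bounded action interval contains finitely many circles.

**Lemma 5.1.** *Let $\mathscr B$ be the Fréchet space of smooth functions that are bounded together with all derivatives. If $H$ is tame, then $H+h$ is regular for some arbitrarily small $h\in\mathscr B$.*

*Proof.* For $h$ near $0$, the Hamiltonian $H+h$ is tame and its periods are uniformly bounded below. For $N\in\mathbb N$, consider the condition that all closed orbits on the zero level that lie in $\{|x|\le N\}$ and have period at most $N$ are non-degenerate. It is open by compactness. It is dense by the standard local perturbation theorem, which needs only compactly supported perturbations ([Ro], [CF, Appendix B]). Baire's theorem completes the proof. ∎

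### The complex

Let $H$ be regular. Choose $J$ as in §4. Choose a Morse–Smale pair $(f,g)$ on the critical set, with $f$ coercive on $\Sigma$.

As in [PVW, §6], the generators are the critical points of $f$. They are graded by $\mu=\mu_{CZ}+\mu_\sigma+\frac12$, where $\mu_{CZ}$ is the transverse Conley–Zehnder index and $\mu_\sigma$ is the signature index of $f$. On $\Sigma$ this is $\mu=\operatorname{ind}_f-n+1$. The space $CF_k(H)$ consists of the formal sums of generators of degree $k$ that have only finitely many terms above each action level.

A *flow line with cascades* from $y$ to $x$ is a chain of non-stationary trajectories, joined to each other and to $y$ and $x$ by segments of the positive gradient flow of $f$. Let $\mathscr M(y,x)$ be the space of these flow lines modulo shifts. We use the following standard facts; see [Fr, Appendix A], [CF], [BO1], [BO2] and [PVW, §§4–6].

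- **(F1)** Bounded solutions of finite energy converge exponentially to rest points. Sequences with uniform $C^\infty$ and energy bounds have subsequences that converge up to breaking.
- **(F2)** For generic $(J,f,g)$, the trajectory spaces and the fibre products defining flow lines are transverse. It suffices to vary $J$ on an open set containing the non-constant critical points, such as $\{|\eta|>\eta_0\}$ [PVW, §5].
- **(F3)** Under transversality, $\dim\mathscr M(y,x)=\deg x-\deg y-1$. Suppose also that its elements satisfy uniform $C^\infty$ and energy bounds. In dimension zero it is then finite. In dimension one it compactifies to a manifold with boundary $\bigsqcup_z\mathscr M(y,z)\times\mathscr M(z,x)$.

**Proposition 5.2.** *For regular $H$, counting rigid flow lines defines a differential on $CF_*(H)$. Suppose that $H_0$ and $H_1$ are regular and that a good path joins $(H_0,1,0)$ to $(H_1,1,0)$. Then their complexes are chain homotopy equivalent, for any generic auxiliary data.*

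*Proof.* We construct a complex for the system (4.1) over $D$. The case where $D$ is a point gives the first assertion. The generators are the pairs $(x,\tau)$, where $\tau$ is a vertex and $x$ is a generator of $CF(H_{p(\tau)})$.

**Local theory.** Like the Rabinowitz Floer equation, (4.1) is a Cauchy–Riemann equation coupled to finitely many ordinary differential equations through integrals over the loop. Near the ends of a trajectory, $u$ solves the ordinary Rabinowitz Floer equation and $\tau$ converges exponentially. At a rest point the asymptotic operator is the direct sum of the Hessian and the invertible matrix $\kappa\operatorname{diag}(1-2\tau_i)$. The rest points are therefore Morse–Bott, with self-adjoint asymptotic operators. So the Fredholm and gluing theory behind (F1) and (F3) applies.

**Grading.** The degree of $(x,\tau)$ is $\mu(x)+\sigma(\tau)$. To see this, note that the Fredholm index is a spectral flow. After deforming $J$ to $\mathbb J$, all Hessians are bounded perturbations of the fixed operator $(-\mathbb J\partial_t)\oplus0$. So the spectral flow depends only on the end operators.

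For a single Hamiltonian, the resulting index is the one computed by $\mu$. To compare two Hamiltonians, pass through constant critical points. The Hessian at such a point depends only on the non-zero vector $\nabla H(x)$. These Hessians form a connected family with constant nullity, so there is no shift between the two gradings.

**Transversality.** At the vertices we use (F2). On an open face of positive dimension we vary $\nu$, away from fixed closed neighbourhoods of the vertices on which the data are constant. Along a trajectory in this face, the linearization has the form
$$(\hat u,\hat\tau)\mapsto(D_u\hat u+b\hat\tau,\;T\hat\tau+b'\hat u),\qquad T=\partial_s-\kappa\operatorname{diag}(1-2\tau_i).$$
The operator $T$ is surjective. Let $S$ be the non-empty open set of times at which $\tau(s)$ lies outside the vertex neighbourhoods. Then $b=0$ outside $S$.

Let $(\zeta,\zeta')$ annihilate the image of the linearization and all variations of $\nu$. Since $\sigma$ is strictly increasing, the terms $\kappa\hat\nu_{\tau(s)}$ realize all smooth sections compactly supported in $S$. Hence $\zeta=0$ on $S$. Pairing with the image of $(0,\hat\tau)$ now gives $\zeta'=0$. Thus $D_u^*\zeta=0$, and unique continuation [BO2] gives $\zeta=0$.

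This argument keeps the asymptotes fixed. So the evaluation maps of the universal moduli space are submersions. By the Sard–Smale theorem, generic $\nu$ makes all trajectory spaces and fibre products transverse.

On an edge with constant $p$ and $J$ we may keep $\nu=0$. There $b=0$, so the linearization is triangular, and transversality follows from that at the vertex.

**Compactness.** Fix a generator $x$ and a number $a$. Consider all flow lines to $x$ from generators $y$ with $\mathcal A(y)\ge-a$.

The function $\operatorname{arsinh}\mathcal A+C_2\sigma$ is monotone along these flow lines, so their actions stay in a bounded interval. At most two trajectories in a flow line have non-constant $\tau$. Each of the others strictly increases the action, and the interval contains finitely many critical values. So the number of trajectories in a flow line is bounded.

Now follow a flow line backwards from $x$. A Morse segment on $\Sigma$ stays in the compact sublevel set of $f$ determined by its endpoint. The other Morse segments lie on finitely many circles. A trajectory whose positive end is bounded is itself bounded, by Proposition 4.1. By induction, all these flow lines satisfy uniform bounds. In particular, only finitely many $y$ occur.

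Moreover, $\operatorname{arsinh}\mathcal A(y)\le\operatorname{arsinh}\mathcal A(x)+2C_2$ whenever $\mathscr M(y,x)\ne\emptyset$. So the count of rigid flow lines extends to the allowed infinite sums. By (F3), its square is zero.

**Conclusion.** Let $\beta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, with $0\le\beta'\le2$. For $D=[0,1]$ and $p=\beta(\tau)$, the off-diagonal part of the differential is a degree-zero chain map $\Phi:CF(H_1)\to CF(H_0)$. For $p=1-\beta(\tau)$ we obtain a chain map $\Psi:CF(H_0)\to CF(H_1)$. We choose the data on these two edges to be jointly generic.

An edge with constant data gives the identity map. Indeed, forgetting $\tau$ turns a rigid flow line into a flow line at the vertex between generators of equal degree. By transversality this must be constant. For constant $u$ there is exactly one non-constant $\tau$, up to shift.

Now take the square with $p=\beta(\tau_1)(1-\beta(\tau_2))$. Put the data of $\Phi$ on the bottom edge, the data of $\Psi$ on the right edge, and constant data on the other two edges. The component of $\partial^2=0$ from the vertex $(1,1)$ to the vertex $(0,0)$ reads
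$$\Phi\Psi+\mathrm{id}=\partial P+P\partial ,$$
where $P$ counts the rigid flow lines between these vertices. Replacing $p$ by $1-p$ shows that $\Psi\Phi$ is also homotopic to the identity. ∎

### Proof of Theorem A

Let $H$ be tame. We have $|h|+|dh(X)|\le C\|h\|_*\langle x\rangle^2$. Hence (T) holds, with the same $X$ and uniform constants, on an open $\|\cdot\|_*$-ball $U$ around $H$ in the space of smooth functions with bounded Hessian.

By Lemma 5.1, regular Hamiltonians are dense in $U$. By Lemma 3.2 and Proposition 5.2, they all have isomorphic homology, independently of the auxiliary data. We define $RFH_*(H)$ to be this homology. It is locally constant, which proves (2).

For strongly tentacular $H$, the homology of [PVW] is that of the same complex for a small generic compactly supported perturbation of $H$. That perturbation may be taken regular in our sense (see the proof of [PVW, Theorem 3.4]). Their almost complex structure may be taken close to $\mathbb J$. So the two definitions agree.

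If $\Sigma$ has no closed characteristic, then $H$ is regular and all trajectories are stationary. The complex is then the Morse complex of the coercive function $f$, with degrees lowered by $n-1$. This proves (1).

For (3), let $H_0$ and $H_1$ be tame with $\{H_0\le0\}=\{H_1\le0\}$. Since $0$ is a regular value of both, they have the same zero set and the same sign everywhere. On $\Sigma$ we have $\nabla H_1=\rho\nabla H_0$ with $\rho\ge c>0$, because both gradients have size comparable to $\langle x\rangle$.

Let $X$ satisfy (T) for $H_0$. Then $dH_1(X)\ge c\langle x\rangle^2$ on $\Sigma$. By Lemma 2.1, $X$ also satisfies (T) for $H_1$. For $H_p=(1-p)H_0+pH_1$ we have $|H_p|=(1-p)|H_0|+p|H_1|$. So every $H_p$ is tame, and (2) applies. ∎

## 6. Dependence on the cone at infinity

Let $K$ be as in Theorem B, with escape function $G$. After a $C^1$-small change on the unit sphere, we may assume that $G$ is smooth away from $0$. Let $\tilde G$ be smooth and equal to $G$ for $|x|\ge1$. For $b>0$ put $X_b=\frac12x-bX_{\tilde G}\in\mathscr L$. For any $H$ and $|x|\ge1$,
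$$dH(X_b)=\tfrac12dH(x)+b\,dG(X_H).\tag{6.1}$$

Suppose that $H$ is asymptotic to $K$. Then $H-K=o(|x|^2)$. Since $\nabla K\neq0$ on $\{K=0\}\setminus\{0\}$, condition (N) holds. On $\Sigma$ we have $K=o(|x|^2)$, so outside a compact subset of $\Sigma$
$$dH(X_1)=K+dG(X_K)+o(|x|^2)\ge c|x|^2 .$$
By Lemma 2.1, $H$ is tame if it satisfies (h3).

Now let $H_0$ and $H_1$ be two such tame Hamiltonians. By Lemma 5.1 and Theorem A, we may assume that they are regular. Put
$$H_p=(1-p)H_0+pH_1,\qquad H^M(x)=M^{-2}H(Mx).$$
Then $H_p^M\to K$ in $C^1_{\rm loc}$ as $M\to\infty$, uniformly in $p$. The zero level of $H_p$ may be singular, and it need not be of contact type.

Fix a smooth $\chi_0\ge0$ supported in $(0,\frac12)$ with $\int\chi_0=1$. Fix $F_0\in C_c^\infty((\frac12,1)\times\mathbb R^{2n})$ generating $\psi$.

**Lemma 6.1.** *For every $\eta_0>0$ there is $R$ with the following property. For every datum $(H_p^M,\chi,\delta F_0)$ with $M\ge1$ and $p,\delta\in[0,1]$, the conditions $\gamma\le1$ and $|\eta|\ge\eta_0$ imply $\|v\|_\infty\le R$.*

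*Proof.* Otherwise there are counterexamples with $N_j=\|v_j\|_\infty\to\infty$. Assume $\eta_j\ge\eta_0$; for negative $\eta_j$, use $-G$ and $|\eta_j|$. Put $x_j=v_j/N_j$ and $K_j=H_{p_j}^{M_jN_j}$. Then $K_j\to K$ in $C^1_{\rm loc}$, and
$$\dot x_j=\eta_j\chi_jX_{K_j}(x_j)+e_j,\qquad\|e_j\|_{L^1}\to0,\qquad\max|x_j|=1 .$$
The function $K_j(x_j)$ has derivative $dK_j(e_j)$ and weighted mean $m_j/N_j^2$. So it tends to zero uniformly, and so does $K(x_j)$.

Fix $\rho\in(0,1)$. For large $j$, at all points with $|x_j|\ge\rho$,
$$dG(X_{K_j})\ge c|x_j|^2,\qquad|X_{K_j}|\le C|x_j|,$$
with $c$ and $C$ independent of $\rho$. Let $I$ be an arc on which $|x_j|\ge\rho$. The increment of $G(x_j)$ and the total variation of $|x_j|^2$ along $I$ satisfy
$$\Delta_IG\ge c\int_I\eta_j\chi_j|x_j|^2-o(1),\qquad\operatorname{Var}_I|x_j|^2\le2C\int_I\eta_j\chi_j|x_j|^2+o(1).$$

If $|x_j|\ge\rho$ on the whole circle, the first inequality gives $0\ge c\eta_0\rho^2-o(1)$. This is impossible for large $j$.

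So there is such an arc $I$ with endpoints on $\{|x|=\rho\}$ that passes through $\{|x|=1\}$. The two inequalities give
$$2\rho^2\max_{|x|=1}|G|\ge\frac cC(1-\rho^2)-o(1).$$
For small $\rho$ this is a contradiction. ∎

**Lemma 6.2.** *There are $M\ge1$, $\varepsilon>0$ and $N$ such that, for all data $(H_p^M,\chi_0,F_0)$ with $p\in[0,1]$, the condition $\gamma\le\varepsilon$ implies $|\eta|\le N$.*

*Proof.* Otherwise there is a sequence with $M_j\to\infty$, $\gamma_j\to0$ and $|\eta_j|\to\infty$. By Lemma 6.1, the loops lie in a fixed closed ball $B$. Passing to a subsequence, we may assume $v_j(0)\to x$ and $v_j(\frac12)\to y$.

On $[\frac12,1]$ we have $\dot v_j=X_{F_0}(v_j)+\xi_j$. Hence $\psi(y)=x$. By the proof of Lemma 3.1, $K(x)=K(y)=0$.

Suppose that $\eta_j\to+\infty$, and put $s_j(t)=\eta_j\int_0^t\chi_0$. Fix $T>0$. As long as $s_j(t)\le T$, Gronwall's inequality gives
$$|v_j(t)-\phi_K^{s_j(t)}(x)|\le e^{CT}\Big(|v_j(0)-x|+\gamma_j+T\sup_B|\nabla H_{p_j}^{M_j}-\nabla K|\Big)\to0 .$$
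So the forward orbit of $x$ stays in $B\cap\{K=0\}$. Along this orbit $G$ is bounded and has derivative at least $c|\phi_K^s(x)|^2$. The orbit is therefore square integrable. It also has bounded velocity, so it tends to $0$. Thus $x\in W^+$.

The same argument, run backwards from $t=\frac12$, gives $y\in W^-$. If instead $\eta_j\to-\infty$, we obtain $x\in W^-$ and $y\in W^+$. Both cases contradict the choice of $\psi$. ∎

### Proof of Theorem B

**Invariance.** Rescaling preserves regularity. It preserves tameness, with the Liouville field $M^{-1}X(Mx)$. The map $M\mapsto H_i^M$ is $\|\cdot\|_*$-continuous because $D^2H_i$ is bounded. By Theorem A, we may therefore replace $H_i$ by $H_i^M$, with $M$ from Lemma 6.2.

Consider the path
$$(H_0,1,0)\to(H_0,\chi_0,0)\to(H_0,\chi_0,F_0)\to(H_1,\chi_0,F_0)\to(H_1,\chi_0,0)\to(H_1,1,0).$$
We check that it is good. Condition (G1) holds because the $H_p$ are asymptotic to $K$ uniformly in $p$.

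For (G2), let $|\eta|\ge\eta_0$ and $\gamma\le1$. Lemma 6.1 bounds $v$. If $\gamma$ is small enough, then
$$|\eta|\le C\langle\mathcal A\rangle .\tag{6.2}$$
On the middle segment this is Lemma 6.2. On the other four segments the Hamiltonian is tame, and (6.2) follows from (3.1), since $r$ is bounded and $\int\chi\langle v\rangle^2\ge1$. This proves (G2).

For (G3), consider a critical point.

- If $|\eta|\ge1/(4L)$, then $v$ is bounded and (6.2) holds.
- If $0<|\eta|\le1/(4L)$, then (3.3) forces $|\bar v|<R_1$, and (3.2) bounds $v$.
- If $\eta=0$, then only the bounded term $\int\partial_pF$ contributes to $\partial_p\mathcal A$.

In each case $|\partial_p\mathcal A|\le C(1+|\eta|)\le C\langle\mathcal A\rangle$.

The path is therefore good, and Proposition 5.2 gives $RFH_*(H_0)\cong RFH_*(H_1)$.

**Computation.** Now let $G$ be an escape function on $\{K\le0\}$. By compactness of the sphere, $dG(X_K)\ge c|x|^2$ on $\{K\le\delta|x|^2\}$ for some $\delta>0$.

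Let $\tilde K$ be the convolution of $K$ with a compactly supported mollifier. It is smooth with bounded Hessian, and
$$|\nabla\tilde K-\nabla K|\le C,\qquad|\tilde K-K|\le C\langle x\rangle .$$
Put $K_t=(1-t)K+t\tilde K$ for $t\in[0,1]$. For large $N$, the sets $\{K_t\le1-N\}$ lie far from the origin and inside $\{K\le\delta|x|^2\}$. On these sets
$$dG(X_{K_t})\ge\tfrac c2|x|^2,\qquad\text{and hence}\qquad|\nabla K_t|\ge c'|x| .$$

Take $H=\tilde K+N$. It is asymptotic to $K$. By (6.1), it satisfies (h3) with $X_b$ for large $b$. The function $G$ strictly increases along the Hamiltonian flow on $\Sigma$, so $\Sigma$ has no closed characteristic.

The vector field $-(\partial_tK_t)\nabla K_t/|\nabla K_t|^2$ is bounded and locally Lipschitz near the levels $\{K_t=-N\}$. Its flow is a homeomorphism from $\{K=-N\}$ to $\Sigma$. Radial projection identifies $\{K=-N\}$ with $\Omega$.

By Theorem A(1), $RFH_*(H)\cong H_{*+n-1}(\Omega)$. By the invariance just proved, the same holds for every Hamiltonian in the theorem. The statement about closed characteristics follows from Theorem A(1). ∎

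### Proof of Corollary C

In both parts, $K=Q_0(z)+K_1(y)$ with $Q_0$ positive definite on a non-zero factor. In both parts, $K_1$ has an escape function $G(y)$ on the whole $y$-space.

- For a hyperbolic quadratic form, take a quadratic Lyapunov function of the linear vector field $X_{Q_1}$.
- For $K_1=\rho^2\cos m\vartheta$ in polar coordinates, take $G=\pm\rho^2\sin m\vartheta$. With the appropriate sign, $dG(X_{K_1})=2m\rho^2$.

On $\{K\le0\}\setminus\{0\}$ we have $y\neq0$. So $G$ is an escape function for $K$ on $\{K\le0\}$.

We show that $K$ is displaceable. Since $Q_0(z)$ is conserved, $W^\pm\subset\{z=0\}$. For $x\in W^+$ we have $|\phi_K^t(x)|\ge e^{-Ct}|x|$, and so
$$-G(x)=\int_0^\infty dG(X_K)(\phi_K^t(x))\,dt\ge c|x|^2 .$$
Likewise $G\ge c|x|^2$ on $W^-$. Hence the points of $W^\pm$ with $|x|\ge1$ lie at a uniformly positive distance from $W^\mp$.

Take a compactly supported Hamiltonian that equals a non-zero linear function of $z$ on $\{|x|\le2\}$. Let $\psi$ be its flow for a short time. Then $\psi$ moves the points of $W^\pm$ with $|x|\le1$ off $\{z=0\}$. It moves the other points of $W^\pm$ too little to reach $W^\mp$. So $K$ is displaceable.

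Finally, shrinking $z$ to zero deformation retracts $\Omega$ onto $\{K_1<0\}\cap\{|y|=1\}$. A hyperbolic form on $\mathbb R^{2n-2k}$ has signature $(n-k,n-k)$, so in part 1 this set is homotopy equivalent to $S^{n-k-1}$. In part 2 it consists of $m$ open arcs. Theorem B gives the result. ∎

## References

- [AF] P. Albers, U. Frauenfelder, *Leaf-wise intersections and Rabinowitz Floer homology*, J. Topol. Anal. 2 (2010).
- [AS] A. Abbondandolo, M. Schwarz, *On the Floer homology of cotangent bundles*, Comm. Pure Appl. Math. 59 (2006).
- [BO1] F. Bourgeois, A. Oancea, *Symplectic homology, autonomous Hamiltonians, and Morse–Bott moduli spaces*, Duke Math. J. 146 (2009).
- [BO2] F. Bourgeois, A. Oancea, *Fredholm theory and transversality for the parametrized and for the $S^1$-invariant symplectic action*, J. Eur. Math. Soc. 12 (2010).
- [BPV] J. B. van den Berg, F. Pasquotto, R. Vandervorst, *Closed characteristics on non-compact hypersurfaces in $\mathbb R^{2n}$*, Math. Ann. 343 (2009).
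- [CF] K. Cieliebak, U. Frauenfelder, *A Floer homology for exact contact embeddings*, Pacific J. Math. 239 (2009).
- [CFO] K. Cieliebak, U. Frauenfelder, A. Oancea, *Rabinowitz Floer homology and symplectic homology*, Ann. Sci. Éc. Norm. Supér. 43 (2010).
- [FMW] A. Fauck, W. J. Merry, J. Wiśniewska, *Computing the Rabinowitz Floer homology of tentacular hyperboloids*, arXiv:2006.16839.
- [Fr] U. Frauenfelder, *The Arnold–Givental conjecture and moment Floer homology*, Int. Math. Res. Not. (2004).
- [GZ] H. Geiges, K. Zehmisch, *Reeb dynamics detects odd balls*, arXiv:1401.3598.
- [Hu] M. Hutchings, *Floer homology of families I*, arXiv:math/0308115.
- [Ka] J. Kang, *Invariance property of Morse homology on noncompact manifolds*, arXiv:1012.5571.
- [KWZ] M. Kwon, K. Wiegand, K. Zehmisch, *Diffeomorphism type via aperiodicity in Reeb dynamics*, arXiv:1910.03824.
- [PVW] F. Pasquotto, R. Vandervorst, J. Wiśniewska, *Rabinowitz Floer homology for tentacular Hamiltonians*, arXiv:1810.05432.
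- [PW] F. Pasquotto, J. Wiśniewska, *Bounds for tentacular Hamiltonians*, arXiv:1711.10532.
- [Ro] R. C. Robinson, *Generic properties of conservative systems*, Amer. J. Math. 92 (1970).
- [SZ] S. Suhr, K. Zehmisch, *Linking and closed orbits*, Abh. Math. Semin. Univ. Hambg. 86 (2016).
- [Yo] J. A. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969).
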